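\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}

\title{The individual Betti numbers of an intersection of real quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $k\geq3$ the maximal number of connected components of an intersection of $k$ quadrics in $\RP^n$ is $(\Theta(n/k))^{k-1}$, and that the same holds for every Betti number $b_i$ with $i\leq n-k$. For regular intersections of three quadrics with $n$ odd we also find the sharp constant away from the extreme degrees: the maximum of $b_i$ is asymptotic to $\frac7{16}n^2$, and to $\frac78n^2$ in the middle degree.
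\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the set of common zeros in $\RP^n$ of $k$ real quadratic forms. The subject of this paper is the largest possible size of a single Betti number\footnote{Homology has coefficients in $\Z_2$ throughout.} $b_i(X)$, and first of all of the number $b_0(X)$ of connected components.

For the sum $b(X)$ of the Betti numbers the order of growth is known. Barvinok \cite{Ba} proved $b(X)\leq n^{O(k)}$. Lerario obtained $b(X)\leq n(n+1)$ for three quadrics \cite{Le1}, and then the exponent $k-1$ in general \cite{Le2}. In the form given by Basu and Rizzie \cite{BaRi} the estimate reads
$$b(X)\leq (O(n/k))^{k-1}.$$
Maximal complete intersections attain the exponent (see \cite{Le2}).

These results do not say in which degrees the homology can lie, and there were reasons to expect much less of it in low degrees. A smooth complex complete intersection has all its primitive homology in the middle degree. A smooth intersection of two real quadrics of positive dimension has at most two components, although its total Betti number can grow with $n$. Pasechnik and Shapiro asked whether $b_0(X)$ is bounded in terms of $k$ alone (see \cite{DeItKh}). For sets defined by $k$ quadratic inequalities, Basu and Kettner \cite[Section 4]{BaKe} posed the problem of improving their bound $(O(n/k))^k$ on the number of components, noting that they knew no example with $n^{\Omega(k)}$ of them.

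The closest earlier work is that of Degtyarev, Itenberg and Kharlamov \cite{DeItKh}. For regular intersections of \emph{three} quadrics they proved
$$\tfrac14n^2+O(n)\leq\max b_0(X)\leq\tfrac38n^2+O(n),$$
and a construction of Orevkov \cite{Or} improves the constant $\frac14$. The lower bounds rest on Dixon's theorem that a smooth plane curve is the spectral curve of a net of quadrics. This theorem has no counterpart for $k\geq4$, since a system of quadrics has only $O(kn^2)$ coefficients. To our knowledge the order of growth of $b_0$ was unknown for every $k\geq4$.

We show that the bound for the sum is sharp in every degree, and even for every distribution among the degrees. If $3\leq k\leq n$ and the nonnegative integers $\beta_i$ satisfy
$$\beta_0+\cdots+\beta_{n-k}\leq\Big\lfloor\frac n{4k+4}\Big\rfloor^{k-1},$$
then there is a smooth complete intersection $X$ of $k$ quadrics with $b_i(X)\geq\beta_i$ for all $i$ (Theorem \ref{main}). Let $B_i(k,n)$ be the maximum of $b_i$ over all intersections of $k$ quadrics in $\RP^n$, smooth or not. It follows that
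$$\Big(\frac n{11\kappa}\Big)^{\kappa-1}\leq B_i(k,n)\leq\Big(\frac{66n}{\kappa}\Big)^{\kappa-1}\qquad\text{whenever }\kappa=\min(k,n-i)\geq3.$$
For $3\leq k\leq n$ the maximal number of components of a set defined by $k$ quadratic inequalities obeys the same bounds as $B_0(k,n)$. This settles the problem of Basu and Kettner.

The construction does not use the spectral variety. On a sphere in $\C^m$ we write a quadratic polynomial, depending on a point $\omega$ of the unit circle, whose minimum point determines linearly the value at $\omega$ of a Blaschke product of degree $m$. That value lies again on the circle and can be passed to the next sphere. As in the classical singularity $(y-x^m)^2+y^{2m}$, composition multiplies degrees, so each new quadric multiplies the number of minima by $m$. A Cauchy--Schwarz argument starts the process without wasting a quadric.

For regular intersections of three quadrics and odd $n$ we go on to find the leading constant. When $i$ and $n-3-i$ both tend to infinity,
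$$\max b_i(X)\sim\tfrac7{16}n^2\quad\text{if }2i\neq n-3,\qquad\max b_i(X)\sim\tfrac78n^2\quad\text{if }2i=n-3$$
(Theorem \ref{three}). Here we do use the spectral curve, through Agrachev's spectral sequence \cite{Ag} and the results of \cite{DeItKh}. The new step is to place Brugall\'e's curves with many even ovals \cite{Br} inside a nest of almost maximal depth, at no asymptotic cost in the degree. The leading constant for $b_0$ remains open.

\section{General settings}

A $k$-tuple of real quadratic forms on $\R^{n+1}$, and its zero set $X\subset\RP^n$, are called \emph{regular} if the differentials of the forms are independent at each common zero in $\C^{n+1}\setminus\{0\}$. Regular tuples form a nonempty Zariski open set. A regular $X$ is a closed manifold of dimension $n-k$, so $b_i(X)=b_{n-k-i}(X)$. By Smith's inequality and \cite[Section 2.2]{BaKe}, a regular intersection of $j\leq n$ quadrics has total Betti number at most $c_j$, where
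$$c_0=c_1=n+1,\qquad c_j=2^{j-1}\binom n{j-1}\quad(j\geq2).$$

We begin with the upper bounds. Part (a) below is the estimate of \cite{Le2,BaRi}. We include a proof, by the method of \cite{BaKe,BaRi}, to have a constant independent of $k$.

\begin{teo}[Upper bounds]\label{upper}
Let $X$ be any intersection of $k$ quadrics in $\RP^n$.
\begin{itemize}
\item[(a)] If $3\leq k\leq n$, then $b(X)\leq(66n/k)^{k-1}$.
\item[(b)] If $\kappa=\min(k,n-i)\geq3$, then $b_i(X)\leq(66n/\kappa)^{\kappa-1}$.
\item[(c)] If $3\leq k\leq n$ and $S=\{q_1\geq0,\ldots,q_k\geq0\}\subset\R^n$ with $\deg q_a\leq2$, then $b_0(S)\leq(66n/k)^{k-1}$.
\end{itemize}
\end{teo}

\begin{proof}
If closed semialgebraic sets $A,A'$ cover the ambient space, the Mayer--Vietoris sequence gives $b(T\cap A)\leq b(T)+b(T\cap A\cap A')$ for every closed semialgebraic $T$. For $k$ such pairs, induction gives
\begin{equation}\label{mv}
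b(A_1\cap\cdots\cap A_k)\leq\sum_{J\subset\{1,\ldots,k\}}b\Big(\bigcap_{a\in J}A_a\cap A_a'\Big).
\end{equation}
For $3\leq k\leq n$, Vandermonde's identity gives
\begin{equation}\label{sum}
\begin{split}
\sum_{j=0}^k\binom kj2^jc_j&\leq(2k+1)(n+1)+\frac{4^k}2\binom{n+k}{k-1}\\
&\leq4^k\binom{n+k}{k-1}\leq\Big(\frac{66n}k\Big)^{k-1}.
\end{split}
\end{equation}
The last step uses $4^k\leq8^{k-1}$ and $\binom{n+k}{k-1}\leq(3\mathrm en/k)^{k-1}$.

(a) Let $q_1,\ldots,q_k$ define $X$. Choose positive definite forms $p_a$ such that all tuples $(q_a\pm\eps p_a)_{a\in J}$ are regular for $\eps=1$. They are then regular for all but finitely many $\eps$. Put $A_a=\{|q_a|\leq\eps p_a\}$ and $A_a'=\{|q_a|\geq\eps p_a\}$. The intersection of the $A_a$ is a sublevel set of the continuous semialgebraic function $\max_a|q_a|/p_a$, so it deformation retracts to $X$ for small $\eps>0$ (see \cite[Chapter 9]{BCR}). The set indexed by $J$ in (\ref{mv}) is a disjoint union of $2^{|J|}$ regular intersections of $|J|$ quadrics. Now apply (\ref{sum}).

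(b) By (a) we may assume $\kappa=n-i<k$. Let $X'\supset X$ be defined by $\kappa$ generic linear combinations of the $q_a$. By Sard's theorem $X'\setminus X$ is empty or a manifold of dimension $i$. Triangulating the pair shows $H_{i+1}(X',X)=0$. Hence $b_i(X)\leq b_i(X')$, and (a) applies to $X'$.

(c) Take $R$ so large that every component of $S$ meets $\{|x|\leq R/2\}$. Choose generic quadratic polynomials $p_a$ near $R^2-|x|^2$; they are positive for $|x|\leq R/2$ and negative for $|x|\geq2R$. The set $S_\eps=\bigcap_a\{q_a+\eps p_a\geq0\}$ meets every component of $S$, and its part in $\{|x|\geq2R\}$ lies in $S$. Fix disjoint open neighborhoods of the components of $S$. By compactness they cover $S_\eps$ for small $\eps>0$, so $b_0(S)\leq b_0(S_\eps)$.

Apply (\ref{mv}) to the sets $\{\pm(q_a+\eps p_a)\geq0\}$. As in (a), the set indexed by $J$ is a regular projective intersection with its regular part at infinity removed. By Lefschetz duality its total Betti number is at most $2c_{|J|}$, and it is $1$ for $J=\emptyset$. So (\ref{sum}) applies again.
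\end{proof}

The rest of this section concerns three quadrics and is needed only for Theorem \ref{three}. Put $d=n+1$ and $\omega q=\omega_1q_1+\omega_2q_2+\omega_3q_3$ for $\omega\in S^2$. The \emph{spectral curve} $\{\det(\omega q)=0\}$ has degree $d$. It is nonsingular for a generic triple. When it is nonsingular, $X$ is regular and the negative inertia index $\ii^-(\omega q)$ changes by one across the curve \cite[Section 3]{DeItKh}. We set
$$R_j=\text{closure of }\{\omega\in S^2\mid\det(\omega q)\neq0,\ \ii^-(\omega q)=j\}.$$
The antipodal map exchanges $R_j$ and $R_{d-j}$.

\begin{lemma}\label{formula}
If the spectral curve is nonsingular and $0\leq i\leq n-3$, then
$$b_i(X)=b_0(S^2\setminus R_{i+2})+O(1)=b_1(R_{i+2})+O(1),$$
with absolute implied constants.
\end{lemma}

\begin{proof}
Let $\Omega_j=\{\ii^-(\omega q)\leq j\}\subset S^2$. Agrachev's spectral sequence (\cite{Ag}, \cite[Section 4.1]{DeItKh}) has $E_2^{r,s}=H^r(\Omega_{n-s})$ and converges to $H^*(\RP^n\setminus X)$. Every nonzero differential ends in the column $r=2$, whose entries have dimension at most one. Using $H_i(X)\simeq H^{n-i}(\RP^n,\RP^n\setminus X)$ and the exact sequence of the pair, we get
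$$b_i(X)=b_{n-i-1}(\RP^n\setminus X)+O(1)=b_0(\Omega_{i+1})+b_1(\Omega_{i+2})+O(1).$$
The set $S^2\setminus R_{i+2}$ is the disjoint union of the interior of the surface $\Omega_{i+1}$ and of $S^2\setminus\Omega_{i+2}$. Both formulas now follow from Alexander duality.
\end{proof}

We identify the affine plane $\R^2\subset\RP^2$ with the upper hemisphere. The following is the even degree case of the realization theorem in \cite[Section 3.5]{DeItKh}. There the choices are realized up to reversing all of them at once; replacing $q$ by $-q$ removes this ambiguity.

\begin{teo}[Degtyarev, Itenberg, Kharlamov]\label{dixon}
Let $C$ be a nonsingular real plane curve of even degree $d\geq4$, whose real part is nonempty and lies in $\R^2$. Choose one side of each oval. After a small perturbation, $C$ is the spectral curve of three real quadrics in $\RP^{d-1}$ for which $\ii^-$ is larger on the chosen side of every oval.
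\end{teo}

\section{Preliminaries on perturbations}

We say that continuous functions $f_0,\ldots,f_r$ on a space $M$ \emph{cut out $Z$ in stages} if there are sets
$$M=Z_{-1}\supset Z_0\supset\cdots\supset Z_r=Z$$
such that $f_j\geq0$ on $Z_{j-1}$ and $Z_j=Z_{j-1}\cap\{f_j=0\}$. No condition is put on the sign of $f_j$ outside $Z_{j-1}$. The next lemma, proved by the compactness argument familiar from Finsler's lemma, lets one function do the work of all the stages.

\begin{lemma}\label{stages}
Suppose $f_0,\ldots,f_r$ cut out $Z$ in stages and $K\subset M\setminus Z$ is compact. Then some combination $f_0+\eps_1f_1+\cdots+\eps_rf_r$ is positive on $K$. Every such combination vanishes on $Z$.
\end{lemma}

\begin{proof}
The function $h_r=f_r$ is positive on $K\cap Z_{r-1}$. Suppose $h_{j+1}$ is positive on $K\cap Z_j$. Then $f_j$ is positive on the compact set $K\cap Z_{j-1}\cap\{h_{j+1}\leq0\}$, and so is $h_j=f_j+\eps h_{j+1}$ for small $\eps>0$. On the rest of $K\cap Z_{j-1}$ we have $f_j\geq0$ and $h_{j+1}>0$. Thus $h_j$ is positive on $K\cap Z_{j-1}$, and $h_0$ is the required combination.
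\end{proof}

Our examples will first be written in an affine chart, and may be singular at infinity. The second lemma makes them regular without losing their homology.

\begin{lemma}\label{persist}
Let $X$ be an intersection of $k$ quadrics in $\RP^n$, and let $X^\circ\subset X$ be the manifold of points where the $k$ differentials are independent. Suppose $X^\circ$ contains compact submanifolds without boundary $\Sigma_1,\ldots,\Sigma_\beta$ of codimension $i$, and receives smooth maps from closed $i$-manifolds $S_1,\ldots,S_\beta$, with mod $2$ intersection numbers $S_a\cdot\Sigma_b=\delta_{ab}$. Then $b_i(X')\geq\beta$ for every regular $X'$ whose equations are close enough to those of $X$.
\end{lemma}

\begin{proof}
Take a relatively compact open set $U\subset X^\circ$ containing all these cycles. The implicit function theorem, applied in the fibers of a tubular neighborhood, embeds $U$ as an open subset of $X'$. The embedding preserves intersection numbers. Hence the classes of the $S_a$ are independent in $H_i(X')$.
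\end{proof}

\section{Blaschke products on spheres}

Fix $m\geq1$ and real numbers $0<a_1<\cdots<a_m<1$. Put
$$\mu_j(\omega)=\frac{\omega-a_j}{1-a_j\omega},\qquad\mu=(\mu_1,\ldots,\mu_m),\qquad B=\mu_1\cdots\mu_m.$$
Each $\mu_j$ is an orientation preserving diffeomorphism of the unit circle. So the Blaschke product $B$ is an $m$-sheeted covering of the circle by itself, and $B(1)=1$. We regard $\C^m$ as a real Euclidean space, and call a real polynomial \emph{quadratic} if its degree is at most two.

\begin{lemma}\label{gadget}
There are an affine function $\Lambda:\C^m\to\C$ and a quadratic polynomial $\Phi:\C\times\C^m\to\R$ such that:
\begin{itemize}
\item[(a)] $\Lambda(\mu(\omega))=B(\omega)$;
\item[(b)] if $|\omega|=1$ and $|\zeta|^2=m$, then $\Phi(\omega,\zeta)\geq0$, with equality exactly when $\zeta=\mu(\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
On the Riemann sphere, $B$ has only simple poles, at the points $1/a_j$, and the only pole of $\mu_j$ is $1/a_j$. Subtracting from $B$ a suitable linear combination of the $\mu_j$ leaves a constant. This proves (a). For (b) define
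$$\Phi(\omega,\zeta)=\sum_{j=1}^m\Big[(a_j+a_j^{-1})(|\zeta_j|^2+1)-2\re\big((a_j^{-1}\bar\omega-2+a_j\omega)\zeta_j\big)\Big]-4m\re\omega.$$
For $|\omega|=1$ and real $a$ we have
$$|1-a\omega|^2=|\omega-a|^2=1+a^2-2a\re\omega,\qquad(1-a\omega)(\bar\omega-a)=\bar\omega-2a+a^2\omega.$$
Expanding the squares therefore gives
$$\sum_{j=1}^ma_j^{-1}\big|(1-a_j\omega)\zeta_j-(\omega-a_j)\big|^2=\Phi(\omega,\zeta)-2(|\zeta|^2-m)\re\omega.$$
The last term vanishes on the sphere $|\zeta|^2=m$.
\end{proof}

Now fix $k\geq3$ and consider the variables
$$w=(t,\eta,\zeta^1,\ldots,\zeta^{k-1})\in\R\times\C^{2m}\times(\C^m)^{k-1}=\R^{2(k+1)m+1}.$$
Write $\xi=(\zeta^1,\zeta^2)\in\C^{2m}$. Let $M$ be the manifold defined by the $k-2$ quadratic equations
\begin{equation}\label{spheres}
|\xi|^2=2m,\qquad|\zeta^a|^2=m\quad(3\leq a\leq k-1).
\end{equation}
It is the product of $\R\times\C^{2m}$ with spheres of positive dimension. On $M$ put
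\begin{equation}\label{fzero}
f_0=|\eta-t\xi|^2=|\eta|^2+2mt^2-2t\langle\xi,\eta\rangle.
\end{equation}
The last term is the only cubic one in the construction.

\begin{lemma}\label{finite}
There are quadratic polynomials $f_1,\ldots,f_k$ in $w$ such that $f_0,\ldots,f_k$ cut out in stages a set $Z\subset M$ of $2m^{k-1}$ points. The coordinate $t$ is injective on $Z$, and positive at exactly half of its points.
\end{lemma}

\begin{proof}
We have $Z_0=\{\eta=t\xi\}$. With the conventions $\xi_0=1$ and $\eta_0=t$, set
$$f_1=\sum_{j=1}^m\big|\eta_j-\eta_{j-1}+\sqrt{-1}\,(\xi_j+\xi_{j-1})\big|^2.$$
On $Z_0$ this vanishes exactly when $(t+\sqrt{-1})\xi_j=(t-\sqrt{-1})\xi_{j-1}$ for $1\leq j\leq m$, that is, when
$$\zeta^1=(c,c^2,\ldots,c^m),\qquad c=c(t)=\frac{t-\sqrt{-1}}{t+\sqrt{-1}}.$$
Since $|c|=1$, on $Z_1$ we have $|\zeta^1|^2=m$ and hence also $|\zeta^2|^2=m$.

Define the affine functions $\omega_1=\zeta^1_m$ and $\omega_a=\Lambda(\zeta^a)$ for $a\geq2$. Put
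$$f_a=\Phi(\omega_{a-1},\zeta^a)\quad(2\leq a\leq k-1),\qquad f_k=(\re\omega_{k-1})^2.$$
Let $2\leq a\leq k-1$ and suppose $|\omega_{a-1}|=1$ on $Z_{a-1}$, as is true for $a=2$. By Lemma \ref{gadget}, $f_a$ is nonnegative on $Z_{a-1}$ and vanishes exactly where $\zeta^a=\mu(\omega_{a-1})$. There $\omega_a=B(\omega_{a-1})$ has modulus one, so the induction continues.

Thus $Z_{k-1}$ has exactly one point for each real $t$, and at that point
$$\omega_{k-1}=B^{\circ(k-2)}\big(c(t)^m\big),$$
where $B^{\circ(k-2)}$ is the $(k-2)$-fold iterate. The map $t\mapsto c(t)$ is a bijection from $\R$ to the circle minus $1$. The map $c\mapsto B^{\circ(k-2)}(c^m)$ is a covering of degree $m^{k-1}$ fixing $1$. Hence $\omega_{k-1}=\pm\sqrt{-1}$ for exactly $2m^{k-1}$ values of $t$. Changing $t$ to $-t$ conjugates $\omega_{k-1}$, so these values are nonzero and come in opposite pairs.
\end{proof}

\section{A Hilbert type construction}

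An \emph{island} of a polynomial $g\in\R[x,y]$ is a compact connected component of $\{g\leq0\}$ containing no singular point of the curve $g=0$. Islands survive small perturbations among polynomials of any fixed bounded degree. Let $\Delta$ be the disk $x^2+y^2\leq\frac32$. The next lemma makes many copies of the islands of a given polynomial and encloses them in a deep nest. The use of an oval oscillating along a conic goes back to Hilbert \cite{Hi}.

\begin{lemma}\label{nest}
Let $m\geq2$, $e\geq4$ and $d\geq me$ be even integers, and let $\sigma=\pm1$. Suppose some polynomial $g$ of degree less than $m$ has $N$ islands. Then there is a real polynomial $F$ of degree $d$, defining a nonsingular projective curve, such that:
\begin{itemize}
\item[(a)] $F>0$ on $\partial\Delta$;
\item[(b)] the real curve in $\RP^2\setminus\Delta$ consists of $m(e/2-1)$ nested ovals in $\R^2$ surrounding $\Delta$;
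\item[(c)] $\sigma F$ has at least $Ne^2$ islands in the interior of $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose small positive numbers $\eps_0,\eps_1,\eps_2,\eps_3,\delta$, in this order. Let
$$h=\sigma g+\eps_0\prod_{l=1}^m(x-ly),$$
so that $\sigma h$ has at least $N$ islands. Consider the polynomials of degree $e$
$$\varphi=\prod_{l=1}^{e/2}(x^2+y^2-l)+\eps_1\re(x+\sqrt{-1}\,y)^e,\qquad\psi=\prod_{l=1}^{e/2}(x^2+y^2-1-l\eps_2).$$
The real projective curve $\varphi=0$ consists of $e/2$ smooth ovals near the circles $x^2+y^2=l$. One lies inside $\Delta$ and the others surround it. On the unit circle $\varphi=\eps_1\cos e\theta$ has $2e$ simple zeros. So each of the $e/2$ circles of $\psi=0$ meets $\varphi=0$ transversally in $2e$ points. This gives $e^2$ transversal intersections inside $\Delta$, and $\psi$ has no real zeros outside the interior of $\Delta$.

Each of the $m$ curves $\varphi=l\eps_3\psi$, for $1\leq l\leq m$, consists outside $\Delta$ of $e/2-1$ smooth ovals surrounding $\Delta$. Different curves do not meet there, because $\psi\neq0$. As $m$ is even, the polynomial
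$$F_0=\eps_0\prod_{l=1}^m(\varphi-l\eps_3\psi)$$
satisfies (a) and (b), and has no real singular point outside $\Delta$. Now put
$$F_\delta=\delta^mh(\varphi/\delta,\ \eps_3\psi/\delta).$$
This has degree at most $me$ and tends to $F_0$ as $\delta\to0$, so it satisfies (a) and (b) for small $\delta$. Near each of the $e^2$ intersection points, $(\varphi,\eps_3\psi)$ is a local coordinate system. In it $F_\delta$ is a rescaled copy of $h$. Hence (c) holds for small $\delta$.

Finally, multiply by $(1+x^2+y^2)^{(d-me)/2}$ and perturb slightly to make the complex curve nonsingular. This preserves (a), (b) and (c).
\end{proof}

\section{The individual Betti numbers of an intersection of real quadrics}

We can now prove the main theorem.

\begin{teo}\label{main}
Let $3\leq k\leq n$, and let $\beta_0,\ldots,\beta_{n-k}$ be nonnegative integers with
$$\beta_0+\cdots+\beta_{n-k}\leq\Big\lfloor\frac n{4k+4}\Big\rfloor^{k-1}.$$
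Then there is a regular intersection $X$ of $k$ quadrics in $\RP^n$ with $b_i(X)\geq\beta_i$ for every $i$.
\end{teo}

\begin{proof}
Put $m=\lfloor n/(4k+4)\rfloor$; we may assume $m\geq1$. Let
$$L=n-2-2(k+1)m\ \geq\ \lceil n/2\rceil-2\ \geq\ \lfloor(n-k)/2\rfloor.$$
By Poincar\'e duality we may replace $\beta_i$ by $\max(\beta_i,\beta_{n-k-i})$ for $2i\leq n-k$, and by zero for larger $i$. The sum does not increase. So we assume $\beta_i=0$ for $i>L$.

\smallskip
\emph{Step 1: distributing the points.} Let $Z\subset M$ be given by Lemma \ref{finite}. The coordinate $t$ is injective on $Z$, and $\sum_{\beta_i>0}(\beta_i+1)\leq2m^{k-1}$. Hence there are numbers
$$-\infty=\alpha_0<\alpha_1<\cdots<\alpha_L<\alpha_{L+1}=+\infty,$$
none of them in $t(Z)$, such that the slab $M_i=M\cap\{\alpha_i<t<\alpha_{i+1}\}$ contains distinct points $p_{i,0},\ldots,p_{i,\beta_i}$ of $Z$ whenever $\beta_i>0$. Around them take pairwise disjoint closed coordinate balls $D_{i,a}\subset M_i$, each containing no other point of $Z$.

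Each slab is a connected manifold of dimension at least two. So for $1\leq a\leq\beta_i$ there is a smooth path $\gamma_{i,a}:[0,1]\to M_i$ from $p_{i,a}$ to $p_{i,0}$ with
$$\gamma_{i,a}([0,\tfrac13])\subset\operatorname{int}D_{i,a},\qquad\gamma_{i,a}([\tfrac13,\tfrac23])\cap Z=\emptyset,\qquad\gamma_{i,a}([\tfrac23,1])\subset\operatorname{int}D_{i,0}.$$
Let $K$ be the union of the boundaries of the balls and the middle thirds of the paths. Apply Lemma \ref{stages} to $K$, and subtract a small generic positive constant from the resulting function. By (\ref{fzero}) and Sard's theorem, we obtain on $M$ a function
$$f=g-2t\langle\xi,\eta\rangle,\qquad g\text{ quadratic in }w,$$
which is negative on $Z$ and positive on $K$, and such that $0$ is a regular value of $f$ and of every $f\circ\gamma_{i,a}$.

\smallskip
\emph{Step 2: the equations.} Add variables $z\in\R$ and $v\in\R^L$, so that $(w,z,v)\in\R^n$. Let $Y\subset\RP^n$ be defined by homogenizing the $k-2$ equations (\ref{spheres}) and the two quadratic equations
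$$z=2\langle\xi,\eta\rangle+|v|^2,\qquad g(w)-tz+\sum_{j=1}^L\alpha_jv_j^2=0.$$
Eliminating $z$ identifies the affine part of $Y$ with the zero set in $M\times\R^L$ of
$$G(w,v)=f(w)+\sum_{j=1}^L(\alpha_j-t)v_j^2.$$
Over $M_i$ the coefficient of $v_j^2$ is negative for $j\leq i$ and positive for $j>i$. At a zero of $G$ over $M_i$, either some $v_j\neq0$ and then $\partial G/\partial v_j\neq0$, or $v=0$ and then $f=0$ and $df\neq0$. So the part of $Y$ over $M_i$ lies in $Y^\circ$.

\smallskip
\emph{Step 3: the cycles.} Fix $i$ with $\beta_i>0$. For $1\leq a\leq\beta_i$ put
$$\Sigma_a=\{(w,v)\mid w\in D_{i,a},\ v_1=\cdots=v_i=0,\ G(w,v)=0\}.$$
This set is compact, because the remaining coefficients $\alpha_j-t$ have a positive lower bound on $D_{i,a}$. On it $f\leq0$, so it lies over the interior of $D_{i,a}$. The argument of Step 2 shows that $0$ is also a regular value of $G$ on $M_i\times\{v_1=\cdots=v_i=0\}$. Hence $\Sigma_a$ is a submanifold of $Y^\circ$ without boundary, locally cut out by the submersion $(v_1,\ldots,v_i)$.

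Write $\gamma=\gamma_{i,a}$. Let $(u_0,u_1)$ be the component of $\{f\circ\gamma>0\}$ containing $[\frac13,\frac23]$. Its endpoints are simple zeros of $f\circ\gamma$, with $\gamma(u_0)\in D_{i,a}$ and $\gamma(u_1)\in D_{i,0}$. Therefore
$$S_a=\Big\{(u,v)\in[u_0,u_1]\times\R^i\ \Big|\ \sum_{j=1}^i\big(t(\gamma(u))-\alpha_j\big)v_j^2=f(\gamma(u))\Big\}$$
is a smooth $i$-sphere, on which $v_1,\ldots,v_i$ are coordinates near the two poles $(u_0,0)$ and $(u_1,0)$. Map it to $Y^\circ$ by $(u,v)\mapsto(\gamma(u),v,0)$.

Only a pole can be mapped into some $\Sigma_b$. The first pole goes to $\Sigma_a$, and the map is transversal to $\Sigma_a$ there. The second lies over $D_{i,0}$ and meets no $\Sigma_b$. Thus $S_a\cdot\Sigma_b=\delta_{ab}$. By Lemma \ref{persist}, any regular $X$ with equations close enough to those of $Y$ has $b_i(X)\geq\beta_i$ for all $i$ at once.
\end{proof}

\begin{coro}\label{order}
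If $\kappa=\min(k,n-i)\geq3$, then
$$\Big(\frac n{11\kappa}\Big)^{\kappa-1}\leq B_i(k,n)\leq\Big(\frac{66n}\kappa\Big)^{\kappa-1}.$$
\end{coro}

\begin{proof}
The upper bound is Theorem \ref{upper}(b). Since equations may be repeated, $B_i(k,n)\geq B_i(\kappa,n)$. If $n\geq4\kappa+4$, apply Theorem \ref{main} with $\kappa$ quadrics and use
$$\Big\lfloor\frac n{4\kappa+4}\Big\rfloor\geq\frac n{8\kappa+8}\geq\frac n{11\kappa}.$$
Otherwise the lower bound is less than one, and a linear subspace $\RP^i$, which is the zero set of one quadric, suffices.
\end{proof}

\begin{coro}\label{ineq}
For $3\leq k\leq n$, the maximal number of components of a set $\{q_1\geq0,\ldots,q_k\geq0\}\subset\R^n$ with $\deg q_a\leq2$ lies between $(n/(11k))^{k-1}$ and $(66n/k)^{k-1}$.
\end{coro}

\begin{proof}
The upper bound is Theorem \ref{upper}(c). As in the previous proof, it is enough to produce $m^{k-1}$ components when $m=\lfloor n/(4k+4)\rfloor\geq1$. We use only the variables $(w,z)$ and leave the others free. Let $M'$ be defined by the $k-1$ inequalities
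$$|\xi|^2\leq2m,\qquad|\zeta^a|^2\leq m\quad(3\leq a\leq k-1),\qquad z\leq2\langle\xi,\eta\rangle.$$
The quadratic polynomial $f_0'=|\eta|^2+2mt^2-tz+\sum_{a\geq3}(m-|\zeta^a|^2)$ can be written as
$$f_0'=|\eta-t\xi|^2+t\big(2\langle\xi,\eta\rangle-z\big)+t^2(2m-|\xi|^2)+\sum_{a\geq3}(m-|\zeta^a|^2).$$
On $M'\cap\{t>0\}$ it is nonnegative, and it vanishes exactly when $w\in Z_0$ and $z=2\langle\xi,\eta\rangle$. By Lemma \ref{finite}, the functions $f_0',f_1,\ldots,f_k$ cut out in stages $m^{k-1}$ points of $M'\cap\{t>0\}$.

Take disjoint closed balls in $\{t>0\}$ centered at these points. Lemma \ref{stages} gives a quadratic polynomial $f$ that vanishes at the centers and is positive where $M'$ meets the boundary spheres. The centers then lie in different components of $M'\cap\{f\leq0\}$.
\end{proof}

We turn to the sharp constants for three quadrics. An oval of a curve of even degree is \emph{even} or \emph{odd} according to the parity of the number of ovals enclosing it. Let $p$ and $p'$ be the numbers of even and odd ovals of a nonsingular real curve of even degree $d$. The inequalities of Harnack and Petrovskii \cite{Pe} state that
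$$p+p'\leq\tfrac12(d-1)(d-2)+1,\qquad|p-p'|\leq\tfrac38d(d-2)+1.$$
Hence $\max(p,p')\leq\frac7{16}d^2$. Brugall\'e \cite{Br} proved that there is a sequence of such curves with $d\to\infty$ and $p/d^2\to\frac7{16}$.

\begin{teo}\label{three}
For every $\eps>0$ there is an integer $i_0$ with the following property. Let $n$ be odd, let $i_0\leq i\leq n-3-i_0$, and let $\beta$ be the maximum of $b_i(X)$ over regular intersections of three quadrics in $\RP^n$. Then
$$\Big|\frac\beta{n^2}-\frac7{16}\Big|\leq\eps\quad\text{if }2i\neq n-3,\qquad\Big|\frac\beta{n^2}-\frac78\Big|\leq\eps\quad\text{if }2i=n-3.$$
\end{teo}

\begin{proof}
Put $d=n+1$ and $j=i+2$. By Poincar\'e duality we may assume $j\leq d/2$; equality corresponds to the middle degree. Note that $n$ is large when $i_0$ is.

\smallskip
\emph{Upper bound.} A small perturbation preserves the topology of a regular $X$, so we may assume that the spectral curve is nonsingular. The two halves $\{\pm\det(\omega q)\geq0\}$ of $\RP^2$ have first Betti numbers $p+1$ and $p'$, in some order. Their preimages in $S^2$ have first Betti numbers at most $2p$ and $2p'$. The set $R_j$ is a union of components of one of these preimages, so $b_1(R_j)\leq\frac78d^2$. If $j\neq d/2$, its antipodal image $R_{d-j}$ is disjoint from it and lies in the same preimage, so $b_1(R_j)\leq\frac7{16}d^2$. Now apply Lemma \ref{formula}.

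\smallskip
\emph{Lower bound.} Take one of Brugall\'e's curves, of degree $m-2$. Normalize its equation $g$ to be positive on the nonorientable region. Then $\{g\leq0\}\subset\RP^2$ has one component for each even oval, and at most $m$ of them meet a generic line. Sending that line to infinity, we can fix an even $m$ and a polynomial of degree less than $m$ with
$$N\geq\big(\tfrac7{16}-\tfrac\eps4\big)m^2$$
islands.

Let $e$ be the largest even integer with $me\leq d$, and put $D=m(e/2-1)$. Then $D$ is even and $d/2-D<2m$. Taking $i_0\geq2m$, we have $e\geq4$ and $d/2-D<j\leq d/2$. Set
$$(\sigma,a)=\begin{cases}(1,\,j)&\text{if }j\equiv d/2\pmod2,\\(-1,\,j-1)&\text{otherwise.}\end{cases}$$
In both cases $a-d/2$ is a sum of $D$ terms equal to $\pm1$.

Apply Theorem \ref{dixon} to the curve $F=0$ of Lemma \ref{nest}. The curve misses the equator, so by antipodal symmetry the index equals $d/2$ there. Choose the sides of the $D$ nested ovals so that the index equals $a$ on $\partial\Delta$. For every oval inside $\Delta$, choose the side where $F<0$. On $\Delta$ the index is then $a$ where $F>0$ and $a+1$ where $F<0$. In particular, off the curve it equals $j$ exactly where $\sigma F>0$.

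The interior of each island of $\sigma F$ in $\Delta$ is therefore a component of $S^2\setminus R_j$. By Lemma \ref{formula},
$$b_i(X)\geq Ne^2-O(1)\geq\big(\tfrac7{16}-\tfrac\eps4\big)(d-2m)^2-O(1).$$
If $j=d/2$, the antipodal images of these islands give as many further components, and the main term doubles. Enlarging $i_0$ absorbs the error terms.
\end{proof}

\begin{remark}
The middle degree case of Theorem \ref{three} needs no nest, and could be obtained by combining \cite{DeItKh} and \cite{Br} directly. Lemma \ref{nest} is what reaches the other degrees, down to arbitrarily slowly growing $i$.
\end{remark}

\begin{remark}
Some restriction on $i$ is necessary in Theorem \ref{three}, because $b_0\leq\frac38n^2+O(n)$ by \cite{DeItKh} and $\frac38<\frac7{16}$. We do not determine the leading constant for bounded $i$, for even $n$, or for $k\geq4$. For $k=3$ and $i=0$ the lower bounds of \cite{DeItKh,Or} have a better constant than Corollary \ref{order}.
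\end{remark}

\begin{remark}
Lemmas \ref{stages} and \ref{finite} give a quadratic function $g-tz$ with local minima in $2m^{k-1}$ disjoint balls, on the set defined by the $k-1$ quadratic equations (\ref{spheres}) and $z=2\langle\xi,\eta\rangle$. Here there are $n=2(k+1)m+2$ variables. A generic problem of this size has $2^{k-1}\binom n{k-1}$ complex critical points \cite{NiRa}. So, for any fixed number of constraints greater than one, the number of local minima can be of the same order in $n$ as the number of all complex critical points.
\end{remark}

\end{document}
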